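\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\Cur}{\mathcal{C}}
\newcommand{\dbar}{\bar{\partial}}
\newcommand{\CAlg}{\operatorname{CAlg}}
\newcommand{\Hdg}{\mathsf{Hdg}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Proof}{{\sl Proof.}\quad}
\newcommand{\QED}{\hfill$\Box$\par\medskip}

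\begin{document}

\title{Hodge formality of K\"ahler surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The subject of this paper is the compatibility of two structures on the
homotopy type of a compact K\"ahler manifold $X$.
The first is formality. Deligne, Griffiths, Morgan and Sullivan \cite{DGMS}
proved that the algebra of differential forms on $X$ is quasi-isomorphic to
its cohomology ring.
The second is the Hodge structure, which Morgan \cite{Mo} lifted from
cohomology to the minimal model.
A formality quasi-isomorphism can be chosen to be real, and it can be chosen
to respect the Hodge filtration. We say that $X$ is {\it Hodge formal} when
both can be arranged at once (Definition~\ref{hodgeformal}).
In that case the cohomology ring with its Hodge structure determines the
whole real mixed Hodge homotopy type.

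Carlson, Clemens and Morgan \cite{CCM} discovered that, with rational
coefficients, such a compatibility can fail.
This leaves the problem of deciding for which manifolds it holds.
Magalh\~aes \cite{Ma1} has developed an obstruction theory for the property,
under the name of mixed Hodge formality, and has related it to products in
absolute Hodge cohomology and to multiplicative Chow--K\"unneth
decompositions \cite{Ma2}.
A parallel notion, strong formality, was introduced by Milivojevi\'c and
Stelzig \cite{MS}. The earlier work closest to ours is that of Placini,
Stelzig and Zoller \cite{PSZ}. They found nonzero
Aeppli--Bott--Chern--Massey products on every curve of genus at least two,
and on certain simply connected projective manifolds of dimension at least
three.
To our knowledge, the problem has remained open for surfaces.

We solve it, with real coefficients, for all compact K\"ahler surfaces, and in
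every dimension for manifolds with finite Albanese map.
Both answers rest on an obstruction that applies to any compact K\"ahler
manifold. Write $q=h^{1,0}(X)$ and $p_g=h^{\dim X,0}(X)$.

\vspace{2mm}

{\it Holomorphic forms.}
In Section~\ref{forms} we prove that if $X$ is Hodge formal, then the algebra
of holomorphic forms on $X$ is a free module over the exterior algebra on the
holomorphic one-forms (Theorem~\ref{free}). It follows that the Albanese map
is surjective, that the Malcev completion of $\pi_1(X)$ is abelian, and that
$\chi(\OO_X)=0$ unless $q=0$ (Corollary~\ref{consequences}).
For instance, no irregular surface of general type is Hodge formal, whether or
not it maps onto a curve of genus at least two.
These conclusions resemble Kotschick's restrictions on Riemannian manifolds
whose harmonic forms are closed under products \cite{Ko}, although here
nothing is assumed about a metric.
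The obstruction is a triple Massey product, and it is nonzero because one of
its periods is the square of an $L^2$-norm.

\vspace{2mm}

{\it Surfaces.}
In Section~\ref{surfaces} we show that in dimension two there is no other
obstruction. A compact K\"ahler surface, minimal or not, is Hodge formal if and
only if one of the following holds (Theorem~\ref{surfacetheorem}):
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item $q=0$;
\item $q=1$ and $p_g=0$;
\item $q=2$, $p_g=1$, and the Albanese map is surjective.
\end{enumerate}
Thus, for surfaces, Hodge formality is a bimeromorphic invariant, and it
depends only on the oriented real cohomology ring.
The main difficulty lies in the non-minimal surfaces of types (ii) and (iii),
whose minimal models have infinitely many generators of degree two. We treat
these generators with the currents of integration on the exceptional curves,
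and the remaining ones with Poincar\'e duality.

\vspace{2mm}

{\it Finite Albanese maps.}
In Section~\ref{finite} we combine the obstruction with a theorem of
Pareschi, Popa and Schnell \cite{PPS}. A compact K\"ahler manifold with finite
Albanese map is Hodge formal exactly when this map is an isomorphism on real
cohomology (Theorem~\ref{finitetheorem}).

\vspace{2mm}

We do not obtain a classification of all Hodge formal manifolds of dimension
at least three. Our negative results apply equally to mixed Hodge formality
over $\QQ$ and to strong formality, whereas the positive results are proved
only over $\RR$. These comparisons are made in the Appendix.

\section{Notation and Convention}
\label{convention}

\subsection{}
Throughout, $X$ is a connected compact K\"ahler manifold of dimension $n$ with
K\"ahler form $\kappa$. We usually omit the wedge sign. The following notation
is fixed:
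\begin{itemize}
\item $A_{\RR}$, $A$: the algebras of real and of complex smooth forms on $X$,
\item $H_{\RR}$, $H$: their cohomology rings, with zero differential,
\item $F$, $\bar F$: the Hodge filtration on $A$ or $H$, and its conjugate,
\item $H^{*,0}=\bigoplus_pH^{p,0}$: the algebra of holomorphic forms,
\item $a:X\to T$: an Albanese map,
\item $\Lambda$: the exterior algebra on $H^1_{\RR}$. We identify it with the
algebra of real invariant forms on $T$, and map it to $A_{\RR}$ by $a^*$.
Its image is killed by $\partial$ and $\dbar$.
\end{itemize}
We use freely the $\partial\dbar$-lemma, the hard Lefschetz theorem and the
Hodge--Riemann relations. If $a$ is surjective, then $\Lambda\to H_{\RR}$ is
injective, since $X$ is K\"ahler.

\subsection{}
\label{lifting}
{\it Sullivan algebras.}
We abbreviate commutative differential graded algebra to cdga.
For a cdga $B$, the cdga $B[t,dt]$ is the tensor product of $B$ with the
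polynomial forms on $[0,1]$. A homotopy of maps to $B$ is a map to $B[t,dt]$.
We need the following facts from \cite[Sections 6, 12, 14]{FHT}.
Let $M'\subset M$ be a relative Sullivan algebra and let $B'\to B$ be a
quasi-isomorphism of cdgas under $M'$. Any map $M\to B$ under $M'$ lifts to
$B'$ up to homotopy, and the lift is unique up to homotopy.
If $B'\to B$ is surjective, there is a strict lift. In particular, homotopies
extend from $M'$ to $M$. If $K$ is a semifree dg module, then
$\Hom(K,-)$ and $K\otimes-$ preserve quasi-isomorphisms.

\section{Hodge formality}
\label{definition}

\subsection{}
Let $\CAlg_{\RR}$ and $\CAlg_{\CC}$ be the $\infty$-categories obtained from
real and complex cdgas by inverting quasi-isomorphisms.
Let $\CAlg_{\CC}^{\textup{fil}}$ be obtained from complex cdgas with a
multiplicative filtration $B=F^0\supset F^1\supset\cdots$ by inverting the maps
that are quasi-isomorphisms on each $F^r$. Put
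\[
\Hdg=\CAlg_{\RR}\times_{\CAlg_{\CC}}\CAlg_{\CC}^{\textup{fil}}.
\]
A real cdga $B_{\RR}$ with a filtration $F$ on its complexification $B$ defines
an object $(B_{\RR},F)$ of $\Hdg$. A real quasi-isomorphism, a filtered
quasi-isomorphism and a homotopy between them over $\CC$ define an equivalence
between two such objects.

\begin{Definition}
\label{hodgeformal}
The manifold $X$ is {\it Hodge formal} if $(A_{\RR},F)$ and $(H_{\RR},F)$ are
equivalent in $\Hdg$.
\end{Definition}

\begin{Example}
\label{torus}
Suppose that $\Lambda\to H_{\RR}$ is bijective. Then $a^*:\Lambda\to A_{\RR}$
is a real quasi-isomorphism which preserves types, so $X$ is Hodge formal.
The same is true of $\PP^1$, where $1$ and $\kappa$ span a subalgebra of
$A_{\RR}$.
\end{Example}

\subsection{}
Our obstruction lives in a version of Deligne cohomology with two indices.
(Massey products in Deligne cohomology were considered by Deninger \cite{De}.)
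For an object $(B_{\RR},F)$ as above and $r,s\ge0$, set
\[
\DD_B(r,s)=\{\omega\in B[t,dt]\ :\ \omega|_{t=0}\in F^rB,\ \
\omega|_{t=1}\in \bar F^sB\}.
\]
The sum $\DD_B=\bigoplus_{r,s}\DD_B(r,s)$ is a cdga with an additional
bigrading. It is the standard model of the homotopy pullback of
\[
\bigoplus_{r,s}F^rB\longrightarrow\bigoplus_{r,s}B
\longleftarrow\bigoplus_{r,s}\bar F^sB .
\]
This diagram of bigraded algebras depends functorially on an object of $\Hdg$,
the right half being obtained from the left by complex conjugation. Hence
equivalent objects have quasi-isomorphic bigraded algebras $\DD_B$.

Let $B$ be $A$ or $H$. The cohomology of $F^rB$ is $F^rH$, so the
Mayer--Vietoris sequence gives exact sequences
\[
0\to H^{i-1}/(F^r+\bar F^s)\to H^i(\DD_B(r,s))\to F^rH^i\cap\bar F^sH^i\to0.
\]
For $i=r+s$ the left term is zero. Therefore
\begin{equation}
\label{diagonal}
H^{r+s}(\DD_B(r,s))\simeq H^{r,s}.
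\end{equation}
We call the elements of these groups {\it diagonal classes}. Each of them is
represented by a closed element of $B$ of type $(r,s)$, regarded as a constant
path.

\begin{Proposition}
\label{vanishing}
Suppose that $X$ is Hodge formal. If $x_1,x_2,x_3$ are diagonal classes of
$\DD_A$ with $x_1x_2=x_2x_3=0$, then the Massey product
$\langle x_1,x_2,x_3\rangle$ contains zero.
\end{Proposition}

\Proof
We may replace $\DD_A$ by $\DD_H$. Represent the $x_i$ by constant paths.
By (\ref{diagonal}), the two products of consecutive representatives are zero
in $H$. So we may take zero for both primitives.
\QED

\section{Holomorphic forms}
\label{forms}

\subsection{}
The aim of this Section is the following necessary condition.

\begin{Theorem}
\label{free}
Let $X$ be a Hodge formal compact K\"ahler manifold. For every nonzero
holomorphic one-form $\alpha$, the complex
\begin{equation}
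\label{complex}
0\to H^{0,0}\stackrel{\alpha}{\to}H^{1,0}\stackrel{\alpha}{\to}\cdots
\stackrel{\alpha}{\to}H^{n,0}\to0
\end{equation}
is exact. Consequently, $H^{*,0}$ is a free module over $\bigwedge H^{1,0}$.
\end{Theorem}

\begin{Corollary}
\label{consequences}
If $X$ is Hodge formal, then the following hold:
\begin{enumerate}
\item The polynomial $\sum_ph^{p,0}z^p$ is divisible by $(1+z)^q$.
In particular, $\chi(\OO_X)=0$ if $q>0$.
\item The Albanese map is surjective. In particular, $q\le n$.
\item The Malcev completion of $\pi_1(X)$ is abelian.
\end{enumerate}
\end{Corollary}

\Proof
The first assertion follows from freeness and Hodge symmetry.
Any homogeneous basis of $H^{*,0}$ over $\bigwedge H^{1,0}$ contains a nonzero
constant. Hence $\bigwedge^qH^{1,0}\to H^{q,0}$ is nonzero. So $a$ has rank $q$
at some point, and it is surjective. It follows that
$\bigwedge^2H^1\to H^2$ is injective. The $1$-minimal model of $X$ is then
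$\Lambda$ with zero differential, which gives (3).
\QED

\begin{Example}
The following manifolds are not Hodge formal, and neither is any compact
K\"ahler manifold bimeromorphic to one of them.
\begin{enumerate}
\item Irregular surfaces of general type, since $\chi(\OO_X)>0$.
\item Compact ball quotients with $b_1>0$, since $\chi(\OO_X)\ne0$ by
Hirzebruch proportionality.
\item Connected closed complex submanifolds of a complex torus, other than
translates of subtori. Indeed, their Albanese maps are embeddings which are not
surjective.
\end{enumerate}
Together with Example~\ref{torus}, the third item shows that a curve is Hodge
formal if and only if its genus is at most one.
\end{Example}

\subsection{}
The complex (\ref{complex}) is familiar from the work of Green and Lazarsfeld
\cite{GL}. We first choose good representatives for its cohomology.

\begin{Lemma}
\label{representative}
If the complex (\ref{complex}) is not exact at $H^{p,0}$, then there is a
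nonzero $v\in H^{p,0}$ such that $\alpha v=0$ and the form $v\bar\alpha$ is
exact.
\end{Lemma}

\Proof
The Hermitian form $i^{p^2}\int_Xv\bar v'\kappa^{n-p}$ on $H^{p,0}$ is positive
definite. Choose $v\ne0$ in the kernel of $\alpha$ and orthogonal to
$\alpha H^{p-1,0}$. Put $x=[v\bar\alpha]\in H^{p,1}$.
The class $x\kappa^{n-p}\in H^{n,n-p+1}$ pairs to zero with $H^{0,p-1}$, by the
choice of $v$. Hence $x\kappa^{n-p}=0$ by Poincar\'e duality.
If $p=n$, we are done.

If $p<n$, this equation says that $x$ is primitive. On the other hand,
$x\bar x$ is represented by $v\bar\alpha\bar v\alpha$, which is zero because
$\alpha v=0$. The Hodge--Riemann relations now give $x=0$.
\QED

\begin{Proposition}
\label{massey}
Let $\alpha\in H^{1,0}$ and $v\in H^{p,0}$ be nonzero. Suppose that
$\alpha v=0$ and that $v\bar\alpha$ is exact. Then the Massey product
$\langle\alpha,v,\bar\alpha\rangle$ of diagonal classes of $\DD_A$ is defined
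and does not contain zero.
\end{Proposition}

\Proof
Note that $p\ge1$. By the $\partial\dbar$-lemma, there is a form $\phi$ of type
$(p-1,0)$ with
\[
v\bar\alpha=\partial\dbar\phi .
\]
Put $u=-\partial\phi+d(t\phi)\in A[t,dt]$. Then $du=v\bar\alpha$.
Moreover, $u|_{t=0}=-\partial\phi$ lies in $F^pA$ and $u|_{t=1}=\dbar\phi$ lies
in $\bar F^1A$. Thus $u\in\DD_A(p,1)$. Since $\alpha v$ is zero as a form, the
Massey product is the coset of $\pm[\alpha u]$ modulo sums of multiples of
$[\alpha]$ and $[\bar\alpha]$.

Consider the constant path $w=\bar v\kappa^{n-p}\in\DD_A(n-p,n)$.
By conjugating the hypotheses, we see that $\bar\alpha w=0$ and that $\alpha w$
is exact in $A$. By (\ref{diagonal}), the class $[w]$ annihilates both
$[\alpha]$ and $[\bar\alpha]$ in the cohomology of $\DD_A$.
It is therefore enough to prove that
\[
\alpha uw\in\DD_A(n+1,n+1)
\]
is not a coboundary.

Elements of $\DD_A(n+1,n+1)$ vanish at $t=0$ and $t=1$, because $F^{n+1}A=0$.
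By Stokes' theorem, coboundaries in this complex have integral zero over
$[0,1]\times X$. The only term of $u$ that contains $dt$ is $dt\,\phi$, and
$\bar v\alpha=-\partial\dbar\bar\phi$. Integrating by parts, we find
\begin{equation}
\label{period}
\begin{aligned}
\int_{[0,1]\times X}\alpha uw
&=\pm\int_X\phi\,\bar v\alpha\,\kappa^{n-p}
=\pm\int_X\phi\,(\partial\dbar\bar\phi)\,\kappa^{n-p}\\
&=\pm\int_X\partial\phi\wedge\overline{\partial\phi}\wedge\kappa^{n-p}.
\end{aligned}
\end{equation}
The form $\partial\phi$ has type $(p,0)$, so the last integral is a nonzero
constant times $\|\partial\phi\|^2_{L^2}$.
There is a point of $X$ at which neither $v$ nor $\alpha$ vanishes. The product
of a nonzero $(p,0)$-covector and a nonzero $(0,1)$-covector is nonzero. Hence
$\dbar\partial\phi=-v\bar\alpha\ne0$. Thus $\partial\phi\ne0$, and
(\ref{period}) is not zero.
\QED

{\it Proof of Theorem~\ref{free}.}
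The exactness of (\ref{complex}) follows from Lemma~\ref{representative},
Proposition~\ref{massey} and Proposition~\ref{vanishing}.
A finite-dimensional graded module over a complex exterior algebra is free if
and only if multiplication by each nonzero element of degree one makes it an
exact complex \cite[Section 3]{AAH}. This gives the second assertion.
\QED

\begin{Remark}
For $n=1$, the existence of a nonzero product of this kind is the theorem of
Placini, Stelzig and Zoller on curves \cite{PSZ}, in the language of
Section~\ref{strong}. We claim no novelty in that case.
\end{Remark}

\section{Surfaces}
\label{surfaces}

\subsection{}
We now prove the converse of Theorem~\ref{free} in dimension two.

\begin{Theorem}
\label{surfacetheorem}
For a compact K\"ahler surface $X$, the following are equivalent:
\begin{enumerate}
\item $X$ is Hodge formal.
\item $H^{*,0}$ is a free module over $\bigwedge H^{1,0}$.
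\item Either $q=0$; or $q=1$ and $p_g=0$; or $q=2$, $p_g=1$ and the Albanese
map is surjective.
\end{enumerate}
\end{Theorem}

\begin{Corollary}
Hodge formality of a compact K\"ahler surface is a bimeromorphic invariant.
It depends only on the oriented real cohomology ring.
\end{Corollary}

\Proof
Condition (2) is bimeromorphically invariant. In (3), we have $b_1=2q$ and
$b_2^+=2p_g+1$. When $q=2$, the Albanese map is surjective if and only if
$\bigwedge^4H^1\to H^4$ is nonzero.
\QED

The implication (1)$\Rightarrow$(2) is Theorem~\ref{free}.
The proof of Corollary~\ref{consequences} used only freeness, and it gives
(2)$\Rightarrow$(3). In the rest of this Section we assume (3). In particular,
$\Lambda\to H_{\RR}$ is injective.
The case $q=0$ is easy for reasons of degree, but it needs no separate
treatment.

\subsection{}
Let $\Cur$ be the complex of currents on $X$. It contains $A$, and it is a dg
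module over $\Lambda$.

\begin{Lemma}
\label{currents}
There are real Hodge substructures $P,E\subset H^2_{\RR}$ with the following
properties:
\begin{enumerate}
\item $P=H^2_{\RR}$ if $q=0$, $P=\RR\kappa$ if $q=1$, and $P=0$ if $q=2$.
\item $H^1\cdot E=0$, and the natural map
$\Lambda\oplus(\Lambda\otimes P)\oplus E\to H_{\RR}$ is bijective in degrees at
most three.
\end{enumerate}
Moreover, there is a $\Lambda$-linear map $j:H\to\Cur$ which sends each class
to a representative killed by $\partial$ and $\dbar$.
\end{Lemma}

\Proof
If $q=0$, take $E=0$ and let $j$ be given by harmonic representatives.

Let $q>0$, so that $\chi(\OO_X)=0$. Write $X$ as the result of $\ell$
successive blow-ups of a minimal surface $X_0$. We use the classification of
surfaces \cite[Chapter VI]{BHPV}. Either $X_0$ has nonnegative Kodaira
dimension and $c_1^2(X_0)\ge0$, or it is ruled over a curve of genus $q$.
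In the ruled case $\chi(\OO_X)=1-q$, so $q=1$ and $c_1^2(X_0)=0$.
In both cases Noether's formula gives $c_2(X_0)\le0$, that is,
\begin{equation}
\label{betti}
b_2(X)\le 4q-2+\ell .
\end{equation}
Let $C_1,\ldots,C_\ell$ be the irreducible curves contracted by $X\to X_0$, and
let $E$ be the span of their classes. Their intersection matrix is negative
definite. They are smooth rational curves, so $a$ is constant on each of them.
Hence every element of $\Lambda$ of positive degree annihilates the current of
integration on $C_i$. In particular, $H^1\cdot E=0$.

We claim that the map in (2) is bijective in every degree. This is clear in
degrees $0$ and $1$. In degrees $3$ and $4$ it follows from the injectivity of
$\Lambda\to H_{\RR}$ if $q=2$, and from the hard Lefschetz theorem and
Poincar\'e duality if $q=1$.
In degree $2$, suppose that $\lambda+x+e=0$ with $\lambda\in\Lambda^2$, $x\in P$
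and $e\in E$. If $q=1$, multiplication by $\Lambda^2$ shows that $x=0$; if
$q=2$, this holds by definition. Multiplication by $e$ then gives $e^2=0$.
Thus $e=0$ and $\lambda=0$. The source has dimension $4q-2+\ell$ in degree $2$,
so the claim follows from (\ref{betti}).

Define $j$ on $\Lambda\oplus(\Lambda\otimes P)$ by the forms $a^*\lambda$ and
$a^*\lambda\wedge\kappa$, and on $E$ by the currents of integration on the
$C_i$. Then extend it $\CC$-linearly.
\QED

\subsection{}
\label{model}
We construct a Sullivan model of $H_{\RR}$ adapted to Lemma~\ref{currents}.
In this subsection all vector spaces are direct sums of real Hodge structures,
finite-dimensional in each weight, and all maps respect them. Thus every
complex is graded by {\it weight} as well as by degree. On $H_{\RR}$ the two
gradings agree.

Let $R=\Lambda\otimes\Sym(H^1_{\RR})$ be the algebra of polynomial differential
forms on the dual of $H^1_{\RR}$. Here $\Sym^k(H^1_{\RR})$ has degree $0$ and
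weight $k$. By the Poincar\'e lemma, evaluation at the origin makes $R$ a
semifree resolution of the $\Lambda$-module $\RR$. Therefore
\[
K=(\Lambda\otimes P)\oplus(R\otimes E)\longrightarrow
N=(\Lambda\otimes P)\oplus E
\]
is a semifree resolution, where $P$ and $E$ are placed in degree $2$. Put
\[
M'_{\RR}=\Sym_\Lambda(K).
\]
This is a Sullivan algebra, freely generated by $V^1=H^1_{\RR}$ in degree $1$
and by $V^2=P\oplus(\Sym(H^1_{\RR})\otimes E)$ in degree $2$.
The map $K\to N\to H_{\RR}$ extends to a map of $\Lambda$-algebras
$M'_{\RR}\to H_{\RR}$.

\begin{Lemma}
\label{lowmodel}
The map $M'_{\RR}\to H_{\RR}$ is bijective on cohomology in degrees at most
three. Moreover, $H^5(M'_{\RR})=H^1_{\RR}\cdot\kappa^2$ if $q=1$, and
$H^5(M'_{\RR})=0$ otherwise.
\end{Lemma}

\Proof
As a complex, $M'_{\RR}$ is the direct sum of the $\Sym^k_\Lambda(K)$, and
$\Sym^k_\Lambda(K)$ lies in degrees at least $2k$. The summands with $k\le1$
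have cohomology $\Lambda\oplus N$, which lies in degrees at most four.
So the first assertion follows from Lemma~\ref{currents}, and only $k=2$
contributes to $H^5$. We have
\[
\Sym^2_\Lambda(K)=(\Lambda\otimes\Sym^2P)\oplus(R\otimes E\otimes P)
\oplus\Sym^2_\Lambda(R\otimes E).
\]
Both $R$ and $R\otimes_\Lambda R\simeq\Sym(H^1_{\RR})$ have cohomology only in
degree $0$. Hence the last two summands have cohomology only in degree $4$, and
$H^5(M'_{\RR})=H^1_{\RR}\otimes\Sym^2P$.
\QED

\begin{Lemma}
\label{fullmodel}
The map $M'_{\RR}\to H_{\RR}$ extends to a quasi-isomorphism
$m:M_{\RR}\to H_{\RR}$, where $M'_{\RR}\subset M_{\RR}$ is a relative Sullivan
algebra on generators of degree at least three. Every nonzero homogeneous
element of $M_{\RR}$ has weight at least its degree.
\end{Lemma}

\Proof
We add generators by induction on the weight $w\ge1$. Suppose that the
generators of weight less than $w$ have been added. In weight $w$, adjoin
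closed generators for the cokernel of the map on cohomology, and generators
whose differentials represent its kernel. This can be done compatibly with
Hodge structures, since real Hodge structures form a semisimple category.
All generators have positive weight, so this step produces a quasi-isomorphism
in weight $w$ and changes nothing in smaller weights.

Before this step, the part of weight $w$ and degree at most three is contained
in $M'_{\RR}$. Indeed, a monomial of weight $w$ that involves an earlier added
generator has a further factor, hence has degree at least four.
By Lemma~\ref{lowmodel}, the kernel and cokernel lie in degrees at least four.
So the new generators have degree at least three. The inequality between weight
and degree holds in $M'_{\RR}$ and is preserved at each step.
\QED

We write $M'\subset M$ for the complexifications, and $V=\bigoplus_iV^i$ for
the space of generators of $M$. Thus $M'$ is generated by $V^{\le2}$.

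\subsection{}
The next Proposition reduces the comparison of two formality maps to their
restrictions to $M'$. The principle that Poincar\'e duality controls a minimal
model above the middle dimension appears in the work of Fern\'andez and Mu\~noz
\cite{FM}. We need a version of it for maps.

\begin{Proposition}
\label{rigidity}
Let $m':M\to H$ be a map of cdgas. If $m'$ agrees with $m$ on $M'$ and on
cohomology, then $m'$ is homotopic to $m$.
\end{Proposition}

We begin with the linear statement. We regard $H$ as an $M$-module through $m$.

\begin{Lemma}
\label{derivation}
Let $\theta:M\to H$ be a derivation of degree $0$ which lowers weights by
$k\ge1$. Suppose that $\theta d=0$ and $\theta|_{M'}=0$. Then $\theta=\xi d$
for a derivation $\xi:M\to H$ of degree $-1$ which lowers weights by $k$.
\end{Lemma}

\Proof
We first reduce to the case where
\begin{equation}
\label{normalized}
\int_X\theta(f)=0\quad\text{for all }f\in M^4\text{ with }df\in M'.
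\end{equation}
The map $\theta$ kills every cocycle of degree four. Indeed, such a cocycle of
weight other than four is a coboundary, and one of weight four is sent to the
part of $H^4$ of weight $4-k$, which is zero.
Since $\theta$ also kills $M'$, the integral in (\ref{normalized}) depends only
on $[df]\in H^5(M')$. As $H^5(M)=0$, we obtain a linear form on $H^5(M')$.
By Lemma~\ref{lowmodel} and a comparison of weights, this form is zero unless
$q=1$ and $k=1$.

Suppose that $q=k=1$. For $\beta\in H^1$, let $\xi_\beta:M\to H$ be the
derivation of degree $-1$ which sends the generator $\kappa$ to $\beta$ and the
other generators to zero. It lowers weights by one.
The generator $\kappa$ does not occur in $d(V^{\le2})$, so $\xi_\beta d$
vanishes on $M'$. The linear form associated to $\xi_\beta d$ is
\[
\alpha\kappa^2\longmapsto-2\int_X\alpha\beta\kappa\qquad(\alpha\in H^1).
\]
By the hard Lefschetz theorem, every linear form on $H^5(M')$ arises in this
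way. Subtracting a suitable $\xi_\beta d$ from $\theta$, we may assume
(\ref{normalized}).

Let $\Omega=M\otimes\bar V$, where $\bar V$ is a copy of $V$ with degrees
lowered by one. Let $\delta:M\to\Omega$ be the derivation of degree $-1$ with
$\delta v=\bar v$, and give $\Omega$ the dg module structure for which
$d\delta=-\delta d$. (In this proof the bar does not denote conjugation.)
Derivations $M\to H$ correspond to $M$-linear maps $\Omega\to H$ by composition
with $\delta$. Write $\theta=\hat\theta\delta$.
By Poincar\'e duality, composition with $\int_X$ identifies the complex
$\Hom_M(\Omega,H)$ with a shift of the linear dual of $H\otimes_M\Omega$.
The map $\Omega\to H\otimes_M\Omega$ is a quasi-isomorphism, since $\Omega$ is
semifree. Hence $\theta$ is of the form $\xi d$ provided that
$\int_X\hat\theta(c)=0$ for every cocycle $c\in\Omega$ of degree three.

Let $\Omega'=M\otimes\overline{V^{\le2}}$. This is a subcomplex of $\Omega$ on
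which $\hat\theta$ vanishes. For reasons of degree,
\[
c\equiv\bar y+\sum_i\alpha_i\bar x_i\pmod{\Omega'}
\]
with $y\in V^4$, $x_i\in V^3$ and $\alpha_i\in V^1$. Put
$f=y-\sum_i\alpha_ix_i$. Then $c-\delta f\in\Omega'$. Since $dc=0$, it follows
that $\delta(df)\in\Omega'$. In other words, the partial derivatives of $df$
with respect to all generators of degree at least three vanish. In
characteristic zero this implies $df\in M'$. By (\ref{normalized}),
\[
\int_X\hat\theta(c)=\int_X\theta(f)=0.
\]
Thus $\theta=\xi d$ for some derivation $\xi$. Finally, replace $\xi$ by its
component which lowers weights by $k$.
\QED

{\it Proof of Proposition~\ref{rigidity}.}
Put $\theta=m'-m$. It vanishes in degrees at most two, because this part of $M$
lies in $M'$. So the product of two values of $\theta$ lies in $H^{\ge6}=0$,
and $\theta$ is a derivation. Write $\theta=\sum_k\theta_k$, where $\theta_k$
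lowers weights by $k$. On a generator of degree $i$ and weight $w$, only
$\theta_{w-i}$ can be nonzero, and $w\ge i$. If $w=i$, the generator is closed
by Lemma~\ref{fullmodel}, so $\theta$ kills it. Therefore $\theta_k=0$ for
$k\le0$.

Suppose that $\theta_i=0$ for $i<k$, where $k\ge1$. By Lemma~\ref{derivation},
we have $\theta_k=\xi d$. The restriction $\xi|_{M'}$ is a cocycle of
$\Der(M',H)$. The map $\Der(M',M)\to\Der(M',H)$ is a surjective
quasi-isomorphism, so $\xi|_{M'}$ lifts to a cocycle. Lift also the values of
$\xi$ on the remaining generators, and take the homogeneous component.
We obtain a derivation $\tilde\xi$ of $M$, of degree $-1$ and lowering weights
by $k$, such that
\[
\eta=d\tilde\xi+\tilde\xi d\quad\text{satisfies}\quad
\eta|_{M'}=0,\qquad m\eta=\theta_k.
\]
The derivation $t\eta+dt\,\tilde\xi$ of $M[t,dt]$ is the graded commutator of
$d$ and $t\tilde\xi$. It commutes with $d$, and it is locally nilpotent because
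it lowers weights. Hence $g_k=\exp(-t\eta-dt\,\tilde\xi)$ is an automorphism of
the cdga $M[t,dt]$ over $\CC[t,dt]$. It specializes to the identity at $t=0$
and to $e^{-\eta}$ at $t=1$.
The map $m'e^{-\eta}$ again satisfies the hypotheses of the Proposition, and
$m'e^{-\eta}-m$ lowers weights by at least $k+1$.

Starting with $k=1$ and repeating this step, we obtain $g_1,g_2,\ldots$.
Each $g_k$ fixes the elements of weight less than $k$. So the infinite
composite $g=g_1g_2g_3\cdots$ is a well-defined map of cdgas. Then
\[
M\stackrel{g}{\longrightarrow}M[t,dt]\stackrel{m'}{\longrightarrow}H[t,dt]
\]
is a homotopy from $m'$ to $m$.
\QED

\subsection{}
We recall the construction of \cite[Sections 5, 6]{DGMS}.
Let $\nabla$ be either $\partial$ or the real operator $d^c$, and let
$Z_\nabla\subset A$ be its kernel. The $\nabla$-cohomology of $A$ is identified
with $H$ by means of representatives killed by $\partial$ and $\dbar$.
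By the $\partial\dbar$-lemma, the natural maps
\[
A\longleftarrow Z_\nabla\longrightarrow H
\]
are quasi-isomorphisms of cdgas, the second is surjective, and together they
induce the identity of $H$.
The Hodge decomposition and the $\partial\dbar$-lemma also hold for currents.
So, if $Z_\nabla(\Cur)$ denotes the kernel of $\nabla$ on $\Cur$, these maps
extend to quasi-isomorphisms $\Cur\leftarrow Z_\nabla(\Cur)\to H$ of dg
$\Lambda$-modules.

\vspace{2mm}

{\it Proof of Theorem~\ref{surfacetheorem}.}
It remains to prove (3)$\Rightarrow$(1). Lift $m$ to maps of $\Lambda$-algebras
\[
\sigma:M\to Z_{d^c},\qquad\rho:M\to Z_\partial .
\]
We choose $\sigma$ to be real. The cdgas $M$, $Z_\partial$ and $H$ are graded by
the first Hodge index, and we choose $\rho$ to preserve this grading.
Regarded as maps to $A$, both induce the same map as $m$ on cohomology, and
$\rho$ is a filtered quasi-isomorphism.
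It suffices to show that $\sigma$ and $\rho$ are homotopic, for then
\[
(A_{\RR},F)\simeq(M_{\RR},F)\simeq(H_{\RR},F)\quad\text{in }\Hdg.
\]

We first compare them on $K$. Let $j$ be as in Lemma~\ref{currents}.
Both $\rho|_K$ and $jm|_K$ are maps of dg $\Lambda$-modules
$K\to Z_\partial(\Cur)$ that lift $m|_K$. Since $K$ is semifree, they are
homotopic. In the same way, $\sigma|_K$ and $jm|_K$ are homotopic as maps to
$Z_{d^c}(\Cur)$. So $\rho|_K$ and $\sigma|_K$ are homotopic as maps to $\Cur$.
The inclusion $A\subset\Cur$ is a quasi-isomorphism, hence there is a
$\Lambda$-linear map $h:K\to A$ of degree $-1$ with
$\sigma-\rho=dh+hd$ on $K$. The formula
\[
x\longmapsto\rho(x)+d(t\,h(x))+t\,h(dx)
\]
defines a map of dg $\Lambda$-modules $K\to A[t,dt]$. It extends to
$\Sym_\Lambda(K)$, and gives a homotopy of cdga maps from $\rho|_{M'}$ to
$\sigma|_{M'}$.

Extend this homotopy to $M$. We find that $\rho$ is homotopic to a map which
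equals $\sigma$ on $M'$. By Section~\ref{lifting}, applied to the
quasi-isomorphism $\sigma$, there is a map $\gamma:M\to M$ such that
$\gamma|_{M'}$ is the identity and $\sigma\gamma$ is homotopic to $\rho$.
In particular, $\gamma$ is the identity on cohomology.
Proposition~\ref{rigidity} shows that $m\gamma$ is homotopic to $m$.
Since $m$ is a quasi-isomorphism, $\gamma$ is homotopic to the identity.
Therefore $\rho$ is homotopic to $\sigma$.
\QED

\section{Finite Albanese maps}
\label{finite}

We return to arbitrary dimension.

\begin{Theorem}
\label{finitetheorem}
Let $X$ be a compact K\"ahler manifold whose Albanese map $a:X\to T$ is finite.
Then $X$ is Hodge formal if and only if $a^*:H^*(T,\RR)\to H^*(X,\RR)$ is an
isomorphism.
\end{Theorem}

We shall use the following result of Pareschi, Popa and Schnell
\cite[Theorem E and the proof of Theorem D]{PPS}.
A polarizable complex Hodge module on a compact complex torus $T$ is a finite
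direct sum of modules of the form
\begin{equation}
\label{summand}
\pi^{-1}\mathcal{N}\otimes\CC_\chi .
\end{equation}
Here $\pi:T\to T'$ is a surjective homomorphism of tori with connected fibers,
$\CC_\chi$ is a unitary local system of rank one, and $\mathcal{N}$ is a simple
Hodge module on $T'$ of positive Euler characteristic. The graded pieces of the
Hodge filtration of $\mathcal{N}$ are M-regular sheaves with projective support.
We also recall that a nonzero sheaf $\mathcal{F}$ with these two properties
satisfies $H^0(T',\mathcal{F}\otimes L)\ne0$ for every $L\in\Pic^0(T')$. This
follows from continuous global generation \cite{PP} and semicontinuity.

\vspace{2mm}

{\it Proof of Theorem~\ref{finitetheorem}.}
The condition is sufficient by Example~\ref{torus}.
Conversely, let $X$ be Hodge formal. By Corollary~\ref{consequences}, the map
$a$ is surjective, so $q=n$. The same Corollary gives
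$\sum_ph^{p,0}z^p=(1+z)^n$, and thus $p_g=1$.

Since $a$ is finite and surjective, $a_*\CC_X[n]$ is the intermediate extension
of a local system with finite monodromy on a dense open subset of $T$.
It underlies a polarizable Hodge module whose lowest Hodge piece is
$a_*\omega_X$. The trace splits off the constant module. Let $\mathcal{M}$ be
the complement and let $\mathcal{E}$ be the corresponding summand of
$a_*\omega_X$. Then
\[
h^0(T,\mathcal{E})=p_g-1=0.
\]
We have to show that $\mathcal{M}$ has no cohomology.

Consider a summand (\ref{summand}) of $\mathcal{M}$. Generically it is a nonzero
variation of Hodge structure of type $(0,0)$. So it contributes to
$\mathcal{E}$ a nonzero direct summand $\pi^*\mathcal{F}\otimes L_\chi$, where
$\mathcal{F}$ is the lowest Hodge piece of $\mathcal{N}$ and $L_\chi$ is the
line bundle of $\CC_\chi$. If $\CC_\chi$ were trivial on the fibers of $\pi$,
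then $L_\chi$ would be pulled back from $\Pic^0(T')$, and $\mathcal{E}$ would
have a nonzero section. Hence $\CC_\chi$ is nontrivial on the fibers, and
$R\pi_*\CC_\chi=0$. By the projection formula, the summand has no cohomology.
\QED

\begin{Remark}
The manifolds that satisfy the condition of Theorem~\ref{finitetheorem} are the
smooth rational cohomology tori studied in \cite{DJL}. They need not be tori.
For example, let $C$ be a ramified double cover of an elliptic curve, and let
$C'$ be an elliptic curve. Let $\mathbb{Z}/2$ act on $C$ by the covering
involution and on $C'$ by a translation of order two. The quotient of
$C\times C'$ is a Hodge formal surface of Kodaira dimension one.
Its \'etale double cover $C\times C'$ is not Hodge formal.
\end{Remark}

\appendix

\section{Comparison with other notions of formality}

\subsection{}
Mixed Hodge formality \cite{Ma1} asks that the mixed Hodge diagram of $X$ be
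equivalent to its cohomology. A mixed Hodge diagram over $\QQ$ or $\RR$ gives
an object of $\Hdg$ when we extend scalars and forget the weight filtration,
and equivalences go to equivalences. So mixed Hodge formality over either field
implies Hodge formality. All the necessary conditions in this paper apply to it.

Conversely, the equivalences that we have constructed respect weights.
The weight filtration on $A$, normalized so that $H^i$ has weight $i$, is the
canonical one: $W_wA$ consists of the forms of degree less than $w$ and the
closed forms of degree $w$. An element of $M$ of weight $w$ has degree at most
$w$, and it is closed if its degree is $w$. Hence any map of cdgas $M\to A$
sends it to $W_wA$, and any homotopy sends it to $(W_wA)[t,dt]$. The same holds
for the maps of Example~\ref{torus}. Thus Theorems~\ref{surfacetheorem}
and~\ref{finitetheorem} classify the manifolds in question which are mixed
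Hodge formal over $\RR$.

\subsection{}
\label{strong}
On a strongly formal manifold the triple Aeppli--Bott--Chern--Massey products of
Angella and Tomassini \cite{AT} vanish \cite{MS}.
In the situation of Proposition~\ref{massey}, the product of
$\alpha,v,\bar\alpha$ in this sense is the Aeppli class of $\pm\alpha\phi$,
taken modulo multiples of $\alpha$ and $\bar\alpha$.
The forms $\alpha w$ and $\bar\alpha w$ are $\partial\dbar$-exact, so
integration against $w$ is well defined on this quotient.
By (\ref{period}), its value on $\alpha\phi$ is not zero.
Hence the conclusions of Theorem~\ref{free} and Corollary~\ref{consequences}
also hold for every strongly formal compact K\"ahler manifold.

\end{document}
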